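\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\SEMI}{\mathrm{SEMI}}
\newcommand{\SHI}{\mathrm{SHI}}

\title{Bigraphical arrangements with the fewest regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a rearrangement inequality for deformations of graphical arrangements. If the number of hyperplanes on each edge is fixed and satisfies a parity condition, then centered arithmetic progressions minimize the number of regions, the number of bounded regions, and the absolute value of every coefficient of the characteristic polynomial. This solves the problem of Hopkins and Perkinson on the minimum number of regions of a bigraphical arrangement for all bipartite graphs, and for all graphs that become bipartite when one vertex is deleted. For general graphs we improve their lower bound and show that the problem is NP-hard.
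\end{abstract}

\maketitle

Let $G$ be a connected simple graph with vertex set $V=\{1,\ldots,n\}$ and edge set $E$. (Region counts are multiplicative over components, so connectedness costs nothing.) We place several parallel hyperplanes on each edge of $G$ and ask where they should go in order to cut space into as few pieces as possible.

\begin{definition}
A \emph{width list} $d$ assigns an integer $d_e=d_{ij}\geq0$ to each edge $e=\{i,j\}$. A \emph{gain list} $S$ of width $d$ assigns to each edge a set $S_{ij}=-S_{ji}$ of $d_{ij}+1$ real numbers. It defines the arrangement
\[\Sigma_G(S):=\{x_i-x_j=s\colon \{i,j\}\in E,\ s\in S_{ij}\}\]
in $\R^n$. We write $r(G,S)$ for its number of regions and $b(G,S)$ for the number of regions that are bounded modulo the line spanned by $(1,\ldots,1)$.
\end{definition}

\begin{example}
A \emph{bigraphical arrangement} $\Sigma_G(A)$ has $d\equiv1$ and $S_{ij}=\{a_{ij},-a_{ji}\}$, where the \emph{parameter list} $A=\{a_{ij}\}$ is such that the inequalities $x_i-x_j<a_{ij}$ have a common solution. Two special cases are:
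\begin{enumerate}
\item the \emph{$G$-semiorder arrangement} $\Sigma_G(\SEMI)$, with $S_{ij}=\{-1,1\}$;
\item the \emph{$G$-Shi arrangement} $\Sigma_G(\SHI)$, with $S_{ij}=\{0,1\}$ for $i<j$.
\end{enumerate}
The second depends on how the vertices are numbered. $\square$
\end{example}

Hopkins and Perkinson~\cite{hp} introduced bigraphical arrangements and showed that generic parameters maximize the number of regions. Using the Pak-Stanley labeling, they also showed that $r(G,A)\geq\tau(G_\bullet)$, where $\tau$ counts spanning trees and $G_\bullet$ is the cone over $G$. The Shi arrangement attains this bound for the complete graph. They left open the problem of computing the minimum for other graphs and of finding parameters that achieve it.

Mazin~\cite{mazin} extended their labeling theorem to any number of hyperplanes per edge, and Bernardi and Goregaokar~\cite{bg} studied when the labeling is bijective. Regions of individual deformations are enumerated in~\cite{ps,bernardi,hetyei}. A different lower bound, for line arrangements, comes from collapsing each parallel class to one line with multiplicity; see Yoshinaga~\cite{yoshinaga} and Abe~\cite{abe}. When $G$ is a cycle, the problem is the Littlewood-Offord problem, which Erd\H{o}s~\cite{erdos} solved. We know of no other infinite family of $2$-connected graphs for which the minimum had been determined.

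\begin{definition}\label{def:centered}
The width list $d$ is \emph{nearly even} if every cycle that avoids the vertex $n$ has even total width. Equivalently, there are $\varepsilon_1,\ldots,\varepsilon_{n-1}\in\{0,1\}$ with $d_{ij}\equiv\varepsilon_i+\varepsilon_j\pmod 2$ for all edges avoiding $n$. The corresponding \emph{centered} gain list $S^*$ is given by
\begin{align*}
S^*_{ij}&:=\{-d_{ij},-d_{ij}+2,\ldots,d_{ij}\}\qquad\text{for } i,j<n,\\
S^*_{in}&:=\{s\in\Z\colon s\equiv\varepsilon_i \ (\mathrm{mod}\ 2),\ -d_{in}\leq s\leq d_{in}+1\}.
\end{align*}
\end{definition}

If every cycle has even total width, we can take $\varepsilon_i\equiv d_{in}$ for the neighbors $i$ of $n$. The first formula then holds for all edges. Our main result is the following.

\begin{thm}\label{thm:main}
Let $d$ be nearly even. For every gain list $S$ of width $d$,
\[r(G,S)\geq r(G,S^*)\qquad\text{and}\qquad b(G,S)\geq b(G,S^*).\]
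Moreover, each coefficient of the characteristic polynomial of $\Sigma_G(S)$ is at least as large in absolute value as the same coefficient for $\Sigma_G(S^*)$.
\end{thm}

In particular, the $G$-semiorder arrangement solves the problem of Hopkins and Perkinson for every bipartite graph, and it is essentially the only solution (Corollary~\ref{cor:bip}). A suitably numbered $G$-Shi arrangement solves it whenever $G$ is one vertex away from being bipartite (Corollary~\ref{cor:apex}). The proof gives a lower bound for all graphs, which is strictly better than $\tau(G_\bullet)$ unless $G$ is complete (Theorem~\ref{thm:compare}). Some restriction on $G$ is needed for an efficient exact answer, since the general problem is NP-hard (Theorem~\ref{thm:hard}).

Theorem~\ref{thm:main} resembles the rearrangement inequality of Brascamp, Lieb, and Luttinger~\cite{bll}, in which centered intervals maximize the measure of a set of solutions. However, the number of regions is an \emph{alternating} sum of solution counts, so a term-by-term comparison is of no use. Instead we bound it below by the dimension of a vector space that does not depend on $S$, and we construct enough independent vectors in that space to match the centered arrangement.

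In \S\ref{sec:trees}, we express the region counts through spanning trees. In \S\ref{sec:moats}, we introduce moat vectors, which index the independent vectors, and prove Theorem~\ref{thm:main}. In \S\ref{sec:min}, we specialize to bigraphical arrangements.

\section{\texorpdfstring{Spanning trees and the regions of $\Sigma_G(S)$}{Spanning trees and regions}}\label{sec:trees}

\noindent{\bf Notation.} We identify $H\subseteq E$ with the spanning subgraph $(V,H)$ and write $\kappa(H)$ for its number of components. Let $N_H(S)$ be the number of $x\in\R^n$ that vanish at the largest vertex of each component of $H$ and satisfy $x_i-x_j\in S_{ij}$ for all $\{i,j\}\in H$. Set
\[\lambda(G,S):=\sum_{H\text{ connected}}(-1)^{|H|-n+1}N_H(S),\qquad
\mu(G):=\sum_{H\text{ connected}}(-1)^{|H|-n+1}.\]
Let $\Pi(G)$ be the lattice of partitions $\pi$ of $V$ such that the induced subgraph $G[B]$ is connected for every $B\in\pi$. The graph $G/\pi$ is obtained by shrinking each $B\in\pi$ to a vertex and discarding loops. Parallel edges do not affect $\mu$.

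\medskip

The theorems of Whitney and Zaslavsky used in the next lemma can be found in~\cite{stanley}.

\begin{lemma}\label{lem:formulas}
The characteristic polynomial $\chi$ of $\Sigma_G(S)$ and the numbers above satisfy
\begin{align}
\chi(q)&=\sum_{\pi\in\Pi(G)}(-1)^{n-|\pi|}q^{|\pi|}\prod_{B\in\pi}\lambda(G[B],S),\label{eq:chi}\\
r(G,S)&=\sum_{H\subseteq E}(-1)^{|H|-n+\kappa(H)}N_H(S)=\sum_{\pi\in\Pi(G)}\ \prod_{B\in\pi}\lambda(G[B],S),\label{eq:r}\\
\lambda(G,S)&=\sum_{\pi\in\Pi(G)}\mu(G/\pi)\prod_{B\in\pi}b(G[B],S).\label{eq:b}
\end{align}
\end{lemma}

\emph{Proof}: Hyperplanes with a common point lie on distinct edges, so Whitney's theorem reads $\chi(q)=\sum_H(-1)^{|H|}N_H(S)q^{\kappa(H)}$. Grouping the $H$ by their components gives~\eqref{eq:chi}. Zaslavsky's theorem says that $r=(-1)^n\chi(-1)$ and $b=(-1)^{n-1}\chi(1)$. The first identity gives~\eqref{eq:r}. The second, applied to each part of $\pi$, gives
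\[(-1)^{n-|\pi|}\prod_{B\in\pi}b(G[B],S)=\sum_{\sigma\leq\pi}(-1)^{n-|\sigma|}\prod_{B\in\sigma}\lambda(G[B],S).\]
The M\"obius function of $\Pi(G)$ from $\pi$ to $\{V\}$ is $(-1)^{|\pi|-1}\mu(G/\pi)$, so~\eqref{eq:b} follows by inversion. $\square$

\medskip

For $e=\{i,j\}$ with $i<j$, let $\ell_e:=x_i-x_j$ and $\omega_e:=\mathrm{d}\ell_e/\ell_e$. For a spanning tree $T$, let $\omega_T$ be the wedge product of the $\omega_e$ with $e\in T$, in some fixed order. Let $\Omega(G)$ be the real span of the $\omega_T$. By Orlik and Solomon~\cite{os}, $\dim\Omega(G)=\mu(G)$, and
\begin{equation}\label{eq:os}
\sum_{k=1}^{p}(-1)^k\,\omega_{e_1}\wedge\cdots\wedge\widehat{\omega_{e_k}}\wedge\cdots\wedge\omega_{e_p}=0
\end{equation}
whenever the edges $e_1,\ldots,e_p$ contain a cycle. We will need many different bases of $\Omega(G)$. They come from adaptive versions of external activity, as in Gessel and Sagan~\cite{gs} and Courtiel~\cite{courtiel}.

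\begin{definition}
A \emph{search} is a deterministic procedure that explores an unknown connected $H\subseteq E$ by asking whether particular edges belong to $H$. Each question depends only on the earlier answers. An edge is \emph{eligible} if it has not been asked about and its ends are not joined by a path of edges already found to be in $H$. A search asks only about eligible edges and stops when there are none. The edges found then form a spanning tree $T(H)$ of $H$. A spanning tree $T$ is \emph{critical} if, on input $T$, the search asks about every edge of $G$.
\end{definition}

\begin{lemma}\label{lem:search}
Fix a search.
\begin{enumerate}
\item If $f(H)$ depends only on $T(H)$, then
\[\sum_{H\textrm{ connected}}(-1)^{|H|-n+1}f(H)=\sum_{T\textrm{ critical}}f(T).\]
\item The forms $\omega_T$ with $T$ critical are a basis of $\Omega(G)$.
\end{enumerate}
\end{lemma}

\emph{Proof}: Let $U(T)$ be the set of edges never asked about on input $T$. We have $T(H)=T$ exactly when the search runs in the same way on $H$ and on $T$, that is, when $T\subseteq H\subseteq T\cup U(T)$. The signs cancel on this interval unless $U(T)=\emptyset$. This proves (1). Taking $f=1$ shows that there are $\mu(G)$ critical trees, so for (2) it suffices to show that their forms span.

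Suppose $e\in U(T)$. By~\eqref{eq:os}, $\omega_T$ is a signed sum of the forms $\omega_{T+e-e'}$, where $e'\neq e$ lies on the cycle of $T+e$. The run on $T+e-e'$ agrees with the run on $T$ until $e'$ is asked about, and then the answer is ``no'' instead of ``yes.'' So its sequence of answers is lexicographically smaller, and the claim follows by induction. $\square$

\section{\texorpdfstring{Moats and the regions of $\Sigma_G(S)$}{Moats and regions}}\label{sec:moats}

In this section the width list $d$ is fixed, and it is arbitrary unless we say otherwise. The following procedure is a one-vertex-at-a-time version of moat growing from combinatorial optimization~\cite{jp,gw}.

\begin{definition}\label{def:moat}
Let $H\subseteq E$ be connected and let $t\in\Z_{\geq0}^{n-1}$. We build a list of subsets of $V$ called \emph{moats}, starting from the empty list and allowing repeats. The \emph{load} of $e\in E$ is the number of moats so far that contain exactly one end of $e$. The edge $e$ is \emph{saturated} if its load is at least $d_e$. For $v=1,\ldots,n-1$ in turn, repeat the following $t_v$ times:
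\begin{enumerate}
\item Let $K$ be the component of $v$ in the graph of saturated edges of $H$.
\item If $K$ contains a vertex larger than $v$, stop and fail. Otherwise add $K$ to the list.
\end{enumerate}
We call $t$ a \emph{moat vector} of $H$ if the procedure does not fail. Let $M(H)$ be the set of moat vectors of $H$.
\end{definition}

A saturated edge of $H$ never leaves $K$, so the load of $e\in H$ never exceeds $d_e$. Each moat increases the load of some edge of $H$, so $M(H)$ is finite. Define
\[m(G):=\sum_{H\text{ connected}}(-1)^{|H|-n+1}|M(H)|.\]
This number involves $d$ but not $S$. We first show that centered lists attain it. The argument is Fourier-Motzkin elimination.

\begin{prop}\label{prop:count}
If $d$ is nearly even, then $|M(H)|=N_H(S^*)$ for every connected $H$. Hence $m(G)=\lambda(G,S^*)$.
\end{prop}

\emph{Proof}: At any stage of the procedure, give $e\in H$ the length $d_e$ minus its load. Let $D_{ij}\in\Z_{\geq0}\cup\{\infty\}$ be the least length of a path in $H$ from $i$ to $j$ that does not have $n$ as an interior vertex.

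A step at $v$ fails exactly when $D_{vj}=0$ for some $j>v$. Suppose it succeeds. The moat $K$ avoids $n$ and is connected by edges of length zero, so a shortest path may be assumed to meet $K$ in at most one segment. Thus for $i,j>v$ the step lowers $D_{vj}$ by one and replaces $D_{ij}$ by $\min(D_{ij},D_{vi}+D_{vj}-2)$. It follows that $a$ consecutive steps at $v$ succeed if and only if $a\leq\min_{j>v}D_{vj}$. The new distances are then
\[D^{(a)}_{ij}:=\min(D_{ij},\,D_{vi}+D_{vj}-2a)\qquad(i,j>v).\]
For $v\leq i,j<n$, a finite $D_{ij}$ is congruent to $\varepsilon_i+\varepsilon_j$ modulo $2$: this holds at the start and the formula preserves it.

Suppose the turn of $v$ begins with distances $D$. Let $X(D)$ be the set of integer vectors $(x_v,\ldots,x_{n-1})$ such that
\[x_i\equiv\varepsilon_i\ (\mathrm{mod}\ 2),\qquad|x_i-x_j|\leq D_{ij},\qquad-D_{in}\leq x_i\leq D_{in}+1\]
for all $v\leq i,j<n$. When $v=1$, summing along paths shows that $|X(D)|=N_H(S^*)$. When $v=n$, the set has one element, the empty vector. So it suffices to prove that
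\begin{equation}\label{eq:fm}
|X(D)|=\sum_{a=0}^{\min_{j>v}D_{vj}}|X(D^{(a)})|.
\end{equation}

Fix $x'=(x_{v+1},\ldots,x_{n-1})$ with the right parities. The conditions on $x_v$ are that it has parity $\varepsilon_v$ and lies in each of the intervals
\[I_j:=[x_j-D_{vj},\,x_j+D_{vj}]\quad(v<j<n),\qquad I_n:=[-D_{vn},\,D_{vn}+1].\]
There are more than $a$ choices exactly when, for all $i,j>v$, more than $a$ integers of parity $\varepsilon_v$ lie in $[\inf I_i,\sup I_j]$. For $j<n$ the finite endpoints of $I_j$ have parity $\varepsilon_v$, and $I_n$ contains $D_{vn}+1$ integers of each parity. So the requirement is that $a\leq D_{vj}$ for all $j>v$, and that
\[|x_i-x_j|\leq D_{vi}+D_{vj}-2a,\qquad -(D_{vi}+D_{vn}-2a)\leq x_i\leq D_{vi}+D_{vn}-2a+1\]
for all $v<i,j<n$. Therefore $x'$ has more than $a$ extensions to $X(D)$ if and only if $a\leq\min_{j>v}D_{vj}$ and $x'\in X(D^{(a)})$. Summing over $a$ and $x'$ gives~\eqref{eq:fm}. $\square$

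\medskip

We now set up the linear algebra that compares $m(G)$ with an arbitrary gain list.

\medskip
\noindent{\bf Notation.} Let $z$ range over the vectors in $\R^n$ with coordinate sum zero, with $z_1,\ldots,z_{n-1}$ as coordinates. Write $z(K):=\sum_{i\in K}z_i$. For an edge $e=\{i,j\}$ of a spanning tree $T$, with $i<j$, let $w_{T,e}:=z(K)$, where $K$ is the component of $i$ in $T-e$. Then for all $x\in\R^n$,
\begin{equation}\label{eq:dual}
\langle x,z\rangle=\sum_{e\in T}\ell_e(x)\,w_{T,e}.
\end{equation}
Let $P_e$ be a copy of the space of polynomials of degree at most $d_e$ in one variable $w$. In the exterior algebra of $\bigoplus_eP_e$, let $\C_k$ be the span of the products $f_1\wedge\cdots\wedge f_k$ with $f_i\in P_{e_i}$, where $e_1,\ldots,e_k$ are distinct edges forming a forest. Define $\partial\colon\C_k\to\C_{k-1}$ by
\[\partial(f_1\wedge\cdots\wedge f_k):=\sum_i(-1)^{i-1}f_i(0)\,f_1\wedge\cdots\wedge\widehat{f_i}\wedge\cdots\wedge f_k,\]
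and let $Z(G)$ be its kernel on $\C_{n-1}$. If we choose for each $P_e$ a basis of polynomials with constant term $1$, then $(\C,\partial)$ becomes the augmented chain complex of a simplicial complex. Its faces are the forests of the multigraph $\widehat G$ that has $d_e+1$ copies of each edge $e$.

\begin{definition}
Let $\Phi\colon\C_{n-1}\to\R[z_1,\ldots,z_{n-1}]\otimes\Omega(G)$ be the linear map
\[\Phi(f_1\wedge\cdots\wedge f_{n-1}):=\prod_i f_i(w_{T,e_i})\otimes\omega_{e_1}\wedge\cdots\wedge\omega_{e_{n-1}},\]
where $T=\{e_1,\ldots,e_{n-1}\}$. Set $u(G):=\dim\Phi(\C_{n-1})$ and $y(G):=\dim\Phi(Z(G))$.
\end{definition}

For the graph with one vertex, all of $b,\lambda,m,u,y$ equal $1$. The next three propositions form a chain of inequalities. The first passes from sums of exponentials to their lowest-degree parts, an idea of de Boor and Ron~\cite{dbr}.

\begin{prop}\label{prop:degen}
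For every gain list $S$ of width $d$, we have $b(G,S)\geq y(G)$.
\end{prop}

\emph{Proof}: Assume $n\geq2$. For $e=\{i,j\}$ with $i<j$, the Taylor polynomials of degree $d_e$ of the functions $\exp(sw)$, $s\in S_{ij}$, form a basis of $P_e$, by the Vandermonde determinant. So each $f\in P_e$ is the Taylor polynomial of a unique linear combination $\tilde f$ of these exponentials. Define $\Phi_S$ by the same formula as $\Phi$, with $\tilde f_i$ in place of $f_i$.

The space $Z(G)$ is graded by total polynomial degree. If $\zeta\in Z(G)$ is homogeneous of degree $k$, then $\Phi(\zeta)$ is homogeneous of degree $k$ in $z$, and $\Phi_S(\zeta)-\Phi(\zeta)$ has only terms of higher degree. So homogeneous elements with independent images under $\Phi$ have independent images under $\Phi_S$. Thus $\dim\Phi_S(Z(G))\geq y(G)$.

Now regard $\Sigma_G(S)$ as an arrangement in $\R^n/\R(1,\ldots,1)\cong\R^{n-1}$. Let $\mathcal N$ be its nerve, the complex of sets of hyperplanes with a common point. In the exponential bases, $\C$ is the chain complex of the subcomplex of linearly independent sets. By~\eqref{eq:dual}, if $n-1$ independent hyperplanes on the edges $e_1,\ldots,e_{n-1}$ meet at $x$, then $\Phi_S$ sends the corresponding simplex to
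\[\exp\langle x,z\rangle\otimes\omega_{e_1}\wedge\cdots\wedge\omega_{e_{n-1}}.\]
Extend $\Phi_S$ by zero to the dependent $(n-2)$-simplices of $\mathcal N$. The same formula holds for these, since the wedge product vanishes. By~\eqref{eq:os}, $\Phi_S$ then kills the boundary of any $n$ hyperplanes with a common point. Hence $\dim\Phi_S(Z(G))\leq\dim\widetilde H_{n-2}(\mathcal N;\R)$.

By the nerve theorem, $\mathcal N$ is homotopy equivalent to the part of the union of the hyperplanes that lies in a large closed ball. The complement of this set in the one-point compactification of $\R^{n-1}$ has $b(G,S)+1$ components. Alexander duality gives $\dim\widetilde H_{n-2}(\mathcal N;\R)=b(G,S)$. $\square$

\begin{prop}\label{prop:assemble}
We have $u(G)\leq\sum_{\pi\in\Pi(G)}\mu(G/\pi)\prod_{B\in\pi}y(G[B])$.
\end{prop}

\emph{Proof}: Use the bases $\{(1+w)^a\colon 0\leq a\leq d_e\}$ to identify $\C$ with the chain complex of forests of $\widehat G$, and order the edges of $\widehat G$. We use three known facts about Tutte's activities.
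\begin{enumerate}
\item In a connected multigraph, a spanning tree with no internally active edge is the lexicographically last term of some $\partial$-cycle of the complex of forests~\cite{bjorner}.
\item A connected loopless multigraph $\Gamma$ has exactly $\mu(\Gamma)$ spanning trees with no externally active edge~\cite{bjorner}.
\item For each spanning tree $T$ of $\widehat G$ there are $\pi\in\Pi(G)$ and a decomposition $T=T'\sqcup\bigsqcup_{B\in\pi}T_B$ such that each $T_B$ is a spanning tree of $\widehat G[B]$ with no internally active edge, and $T'$ is a spanning tree of $\widehat G/\pi$ with no externally active edge~\cite{elv,krs}.
\end{enumerate}
By (1) and (3), every spanning tree of $\widehat G$ is the lexicographically last term of an element
\[T'\wedge\bigwedge_{B\in\pi}\zeta_B,\qquad\zeta_B\in Z(G[B]),\]
with $\pi$ and $T'$ as in (3). So these elements span $\C_{n-1}$.

Fix $\pi$ and $T'$, and let $T$ be the union of $T'$ with arbitrary spanning trees $T_B$ of the parts. For $e\in T'$, the form $w_{T,e}$ does not depend on the trees $T_B$. For $e\in T_B$ we have $w_{T,e}(z)=w_{T_B,e}(z^B)$, where $z^B_i$ is the sum of $z$ over the component of $i\in B$ in $T\setminus T_B$. The linear map $z\mapsto z^B$ also depends only on $\pi$ and $T'$.

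Consequently, $\Phi$ sends the displayed element to a fixed factor times the product of the $\Phi(\zeta_B)$, each computed in $G[B]$ and evaluated at $z^B$. As the $\zeta_B$ vary, these products span a space of dimension at most $\prod_By(G[B])$. By (2), there are $\mu(G/\pi)$ choices of $T'$. $\square$

\medskip

The remaining step handles the alternating signs in $m(G)$. The point is that one can decide whether $t\in M(H)$ while discovering only a forest of $H$. We use products of the cut forms $z(K)$, as Postnikov and Shapiro~\cite{psh} do in their study of parking functions.

\begin{definition}\label{def:tsearch}
Fix an order on $E$ and let $t\in\Z_{\geq0}^{n-1}$. The \emph{$t$-search} runs the procedure of Definition~\ref{def:moat}. At the start, and after each moat is added, it goes through the saturated edges of $G$ in order and asks about each one that is eligible when reached. Once the procedure has finished or failed, it goes through all remaining edges in the same way.
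\end{definition}

Whenever the procedure needs a component $K$, each saturated edge of $H$ has either been found or has its ends joined by found edges. So $K$ is determined by the answers so far, and the $t$-search is a search. For the same reason, whether $t\in M(H)$ depends only on $T(H)$. Call $(t,T)$ a \emph{critical pair} if $T$ is critical for the $t$-search and $t\in M(T)$.

\begin{prop}\label{prop:pairs}
The number of critical pairs is $m(G)$, and $m(G)\leq u(G)$.
\end{prop}

\emph{Proof}: For the first statement, apply Lemma~\ref{lem:search}(1) to the $t$-search and the indicator function of the condition $t\in M(H)$, and sum over $t$.

For a critical pair $(t,T)$, let $p_{t,T}$ be the product of the $z(K)$ over the list of moats produced from $T$ and $t$. Taking $x$ in~\eqref{eq:dual} to be the indicator vector of $K$ shows that $z(K)$ is a signed sum of the $w_{T,e}$ over the edges $e\in T$ leaving $K$. So $p_{t,T}$ is a polynomial in the $w_{T,e}$ whose degree in $w_{T,e}$ is at most the load of $e$, and hence at most $d_e$. Therefore $p_{t,T}\otimes\omega_T$ lies in the image of $\Phi$.

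Each moat added during the turn of $v$ has largest element $v$. So in the lexicographic order with $z_{n-1}>\cdots>z_1$, the leading term of $p_{t,T}$ is $z^t:=\prod_vz_v^{t_v}$. Suppose the $p_{t,T}\otimes\omega_T$ satisfy a nontrivial linear relation, and take the largest $z^t$ among the pairs that occur. The coefficient of $z^t$ is a nontrivial relation among forms $\omega_T$ with $T$ critical for the $t$-search. This contradicts Lemma~\ref{lem:search}(2). $\square$

\begin{thm}\label{thm:general}
For every width list $d$ and every gain list $S$ of width $d$, we have $\lambda(G,S)\geq m(G)$. If equality holds, then $b(G,S')\geq b(G,S)$ for every gain list $S'$ of width $d$.
\end{thm}

\emph{Proof}: Propositions~\ref{prop:pairs}, \ref{prop:assemble}, and~\ref{prop:degen}, followed by~\eqref{eq:b}, give
\[m(G)\leq u(G)\leq\sum_\pi\mu(G/\pi)\prod_{B\in\pi}y(G[B])\leq\sum_\pi\mu(G/\pi)\prod_{B\in\pi}b(G[B],S)=\lambda(G,S).\]
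The last inequality holds term by term. If the two ends are equal, the term $\pi=\{V\}$ shows that $b(G,S)=y(G)$. Now apply Proposition~\ref{prop:degen} to $S'$. $\square$

\medskip

\emph{Proof of Theorem~\ref{thm:main}}: By Proposition~\ref{prop:count}, equality holds in Theorem~\ref{thm:general} for $S^*$. So $b(G,S)\geq b(G,S^*)$. The restriction of $S^*$ to a connected induced subgraph $G[B]$ is again centered; when $n\notin B$, this follows from the remark after Definition~\ref{def:centered}. Hence $\lambda(G[B],S)\geq\lambda(G[B],S^*)\geq0$ for every such $B$. The remaining claims follow from~\eqref{eq:chi} and~\eqref{eq:r}. $\square$

\section{\texorpdfstring{Minimum number of regions of $\Sigma_G(A)$}{Minimum number of regions}}\label{sec:min}

For the rest of the paper $d\equiv1$. We first record what happens on a single cycle.

\begin{definition}
For a parameter list $A$ and an edge $\{i,j\}$, write $S_{ij}=\{c_{ij}-h_{ij},c_{ij}+h_{ij}\}$ with $h_{ij}>0$. We call $c_{ij}=-c_{ji}$ the \emph{center} and $h_{ij}$ the \emph{radius}. A cycle is \emph{level} if all its edges have the same radius $h$, and the sum of the centers around it is $0$ when its length is even and $\pm h$ when its length is odd.
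\end{definition}

\begin{lemma}\label{lem:cycle}
Let $C$ be a cycle of length $k$, and put $\gamma_k:=\binom{k}{\lfloor k/2\rfloor}$. If $C$ is level, then $N_C(A)=\gamma_k$. Otherwise $N_C(A)\leq\left(1-\frac1{4k}\right)\gamma_k$.
\end{lemma}

\emph{Proof}: Let $h_1,\ldots,h_k$ be the radii and $c$ the sum of the centers. Then $N_C(A)$ counts the $\sigma\in\{\pm1\}^k$ with $\sum_i\sigma_ih_i=-c$. In row $j$ of Pascal's triangle, every entry smaller than $\gamma_j$ is at most $(1-1/j)\gamma_j$. This settles the case of equal radii.

Suppose $h_1\neq h_2$. The four numbers $\pm h_1\pm h_2$ are distinct, so the solutions correspond to the members of four disjoint antichains in $\{\pm1\}^{k-2}$. Let $g_1\geq g_2\geq\cdots$ be the entries of row $k-2$, padded with zeros. By Erd\H{o}s~\cite{erdos}, a union of four antichains has at most $g_1+g_2+g_3+g_4$ members. Since $\gamma_k=2g_1+g_2+g_3$, we get $\gamma_k-N_C(A)\geq g_1-g_4\geq g_1/k\geq\gamma_k/(4k)$. $\square$

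\begin{cor}\label{cor:bip}
Let $G$ be bipartite. For every parameter list $A$,
\[r(G,A)\geq r(G,\SEMI)\qquad\text{and}\qquad b(G,A)\geq b(G,\SEMI).\]
The first inequality is an equality if and only if, on each block of $G$, the arrangement $\Sigma_G(A)$ is a translate of a dilate of the semiorder arrangement.
\end{cor}

\emph{Proof}: The list $\SEMI$ is centered, so the inequalities follow from Theorem~\ref{thm:main}. The numbers $N_H$ are multiplicative over blocks and unchanged by translation and dilation, so the stated condition gives equality.

Conversely, suppose equality holds. Comparing~\eqref{eq:r} term by term gives $\lambda(G[B],A)=\lambda(G[B],\SEMI)$ for each connected $G[B]$. An induced cycle $C$ of length $k$ has $\lambda=k2^{k-1}-N_C$, so it is level by Lemma~\ref{lem:cycle}. A cycle with a chord splits into two shorter even cycles that share an edge, so by induction every cycle is level. Thus the radius is constant on each block, and $c_{ij}=p_i-p_j$ for some $p\in\R^n$. $\square$

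\begin{cor}\label{cor:apex}
Suppose $G-n$ is bipartite, with the vertices numbered so that one color class precedes the other. Then $\Sigma_G(\SHI)$ has the fewest regions and the fewest bounded regions among all bigraphical arrangements of $G$.
\end{cor}

\emph{Proof}: Take $\varepsilon_i=1$ on the first class and $\varepsilon_i=0$ on all other vertices. The substitution $x_i=2x_i'-\varepsilon_i$ turns $\Sigma_G(S^*)$ into $\Sigma_G(\SHI)$. $\square$

\begin{example}
Consider the semiorder arrangement of $K_{2,k}$. The values $0,\pm2$ divide the difference of the two coordinates on the side of size two into four ranges. In each range, each of the other $k$ coordinates has five possible positions relative to its hyperplanes. Consecutive ranges share four, three, and four of these positions, and each position occurs in a consecutive set of ranges. So
\[\min_A r(K_{2,k},A)=4\cdot5^k-2\cdot4^k-3^k.\]
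The spanning tree bound is $(k+1)(k+3)3^{k-1}$, which is exponentially smaller. $\square$
\end{example}

Theorem~\ref{thm:general} also improves the spanning tree bound when there is no parity condition.

\begin{thm}\label{thm:compare}
For every $G$ and every parameter list $A$,
\[r(G,A)\ \geq\sum_{\pi\in\Pi(G)}\ \prod_{B\in\pi}m(G[B])\ \geq\ \tau(G_\bullet).\]
The second inequality is strict unless $G$ is complete.
\end{thm}

\emph{Proof}: The first inequality follows from~\eqref{eq:r} and Theorem~\ref{thm:general}. Spanning trees of $G_\bullet$ correspond to rooted spanning forests of $G$, so $\tau(G_\bullet)=\sum_\pi\prod_{B\in\pi}|B|\,\tau(G[B])$. A connected graph that is not complete has an induced path on three vertices, for which $m=4>3$. So it remains to show that $m(G)\geq n\,\tau(G)$ for all $G$.

Choose $W\ni n$ with $G[W]$ connected, a spanning tree $T'$ of $G[W]$, and a spanning forest $F$ of $G$ with exactly one vertex of $W$ in each component. Root $F$ at $W$ and put $T:=F\cup T'$. For $i\notin W$, let $K_i$ consist of $i$ and its descendants. Let $t_v$ be the number of $i$ with $\max K_i=v$.

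The sets $K_i$ with a given maximum form a chain. List all the $K_i$ by increasing maximum, breaking ties by inclusion. We claim this is the list of moats produced from $T$ and $t$. Indeed, the only edge of $T$ leaving $K_j$ joins $j$ to its parent. When $K_i$ is due, the sets of all proper descendants of $i$ have been added and $K_i$ has not. So the saturated component of $\max K_i$ in $T$ is exactly $K_i$, as claimed.

Next, the $t$-search on input $T$ asks about every edge $\{i,j\}$ of $G$ not contained in $W$. Name the ends so that $i\notin W$, and either $j\in W$ or $K_j$ comes after $K_i$. Then $j\notin K_i$, so the edge is saturated once $K_i$ is added. Until the end of the round of questions that follows, all found edges are parent edges of vertices whose sets have been added. Such edges join $i$ to $j$ only if $\{i,j\}$ is itself one of them. So the edge is asked about by the end of that round.

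The edges inside $W$ are never saturated, and the last round is a search of $G[W]$ in the fixed order. By Lemma~\ref{lem:search}, $(t,T)$ is therefore a critical pair for $\mu(G[W])$ choices of $T'$. The pair determines $W$ as the complement of the union of its moats, and then it determines $F$ and $T'$. By Proposition~\ref{prop:pairs},
\[m(G)\geq\sum_{(W,F)}\mu(G[W]).\]

By Greene and Zaslavsky~\cite{gz}, $\mu(G[W])$ counts the acyclic orientations of $G[W]$ with unique source $n$. Distinct Hamiltonian paths of $G[W]$ starting at $n$ induce distinct such orientations. So the sum is at least the number of ways to choose a path starting at $n$ and extend it to a spanning tree of $G$. That number is $n\,\tau(G)$. $\square$

\medskip

Finally, we show that the exact minimum is hard to find in general.

\begin{thm}\label{thm:hard}
Given a graph $G$ and an integer $R$, it is NP-hard to decide whether $r(G,A)\leq R$ for some parameter list $A$. It is also NP-hard to find a rational parameter list that minimizes $r(G,A)$.
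\end{thm}

\emph{Proof}: We reduce from the following NP-complete problem~\cite{lovasz}: given a list of triples of variables, with repeats allowed, assign a sign to each variable so that no triple is constant.

We build a graph $\Gamma$ whose edges are marked odd or even. For each variable take an odd edge $ab$. For each triple take a triangle $p_1p_2p_3$ of odd edges. For $i=1,2,3$, let $(p,q):=(p_i,p_{i+1})$, with indices modulo $3$, and let $ab$ be the edge of the $i$th variable of the triple. Add new vertices $f,g$, even edges $af,bg,fp,gq$, and odd edges $ag,fg,fq$. Lastly, join a new vertex $o$ to all the others by even edges. The triangles of $\Gamma$ are those through $o$, the triangles $p_1p_2p_3$, and the triangles $abg,afg,fgq,fpq$.

Let $J$ be the number of edges of $\Gamma$. Let $L$ be the least positive even integer such that $\rho:=(2/3)^L$ satisfies
\begin{equation}\label{eq:L}
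16(3L+4)^2J^4\rho<1.
\end{equation}
Form $G$ by replacing each edge $e$ of $\Gamma$ with a path of length $L_e$, where $L_e=L$ if $e$ is even and $L_e=L+1$ if $e$ is odd. Each triangle $\Delta$ becomes a cycle of length $k(\Delta)\leq3L+3$, which we call a \emph{short cycle}.

\begin{quote}
{\bf Claim}: Some parameter list makes every short cycle level if and only if a valid assignment of signs exists.
\end{quote}

\emph{Proof of claim}: Given a valid assignment, take all radii equal to $1$. For a variable with sign $s$, give center $s/(L+1)$ to every step of the paths $a\to b$, $a\to g$, $f\to g$, $f\to q$, and $p\to q$ that belong to it. Let all other centers be zero. The resulting parameters are positive, and every short cycle is level.

Conversely, suppose every short cycle is level. For an edge $vw$ of $\Gamma-o$, let $\psi(v,w)$ be the sum of the centers around $o\to v\to w\to o$. This is $0$ if $vw$ is even. It is $\pm h$ if $vw$ is odd, where $h$ is the radius along the path $vw$. The sum of the centers around a triangle of $\Gamma-o$ equals the sum of $\psi$ around it. So the triangles $abg,afg,fgq,fpq$ give
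\[\psi(a,b)=\psi(a,g)=\psi(f,g)=\psi(f,q)=\psi(p,q).\]
Give each variable the sign of $\psi(a,b)$. The three values of $\psi$ around $p_1p_2p_3$ are $\pm h$ for a common $h$, and they sum to $\pm h$. So no triple is constant. $\square$

We now show that the short cycles dominate the count of regions. In the first sum in~\eqref{eq:r}, group the sets $H$ according to the set $Q$ of edges of $\Gamma$ whose paths lie entirely in $H$. Every other edge of $H$ is a bridge of $H$ and doubles $N_H$. So each $e\notin Q$ contributes a factor $3^{L_e}-2^{L_e}$.

Let $\nu_Q:=2^{-|H|}N_H(A)\in[0,1]$, where $H$ is the union of the paths of $Q$. Choose $Q$ at random, including each $e$ independently with probability $(2/3)^{L_e}$. Then $3^{-|E|}r(G,A)$ is the expected value of $\pm\nu_Q$, with sign given by the parity of the cycle rank of $Q$. This quantity is $1$ when $Q$ is a forest and $-\nu_Q$ when $Q$ is a triangle. Every other $Q$ has at least four edges. Hence
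\[3^{-|E|}r(G,A)=1-\sum_\Delta\Pr(Q=\Delta)(1+\nu_\Delta)-\eta,\qquad0\leq\eta\leq2\binom J4\rho^4\leq J^4\rho^4.\]
Define the integer $R$, which can be computed in polynomial time, by
\[3^{-|E|}R:=1-\sum_\Delta\Pr(Q=\Delta)\left(1+2^{-k(\Delta)}\gamma_{k(\Delta)}\right).\]

If every short cycle is level, then $r(G,A)\leq R$ by Lemma~\ref{lem:cycle}. Suppose some short cycle is not level. We have $2^{-k}\gamma_k\geq1/(k+1)$, and~\eqref{eq:L} gives $\Pr(Q=\Delta)\geq(2\rho/3)^3(1-J\rho)\geq\rho^3/4$. So Lemma~\ref{lem:cycle} and~\eqref{eq:L} yield
\[3^{-|E|}\bigl(r(G,A)-R\bigr)\geq\frac{\rho^3}{16(3L+4)^2}-J^4\rho^4>0.\]
Thus $r(G,A)\leq R$ exactly when every short cycle is level, and the first statement follows from the claim. Given a minimizing list, we can check in polynomial time whether its short cycles are level, which proves the second. $\square$

\medskip

The first inequality of Theorem~\ref{thm:compare} is sharp for complete graphs and for the graphs of Corollary~\ref{cor:apex}. It is not always sharp: equality forces every induced cycle to be level, and this is impossible for the graph built above from an instance with no valid assignment. We do not know a characterization of the graphs for which it is sharp. It would also be interesting to know whether Theorem~\ref{thm:main} has an analogue for every regular matroid. The elimination in Proposition~\ref{prop:count} uses the fact that each hyperplane involves only two coordinates, so a new idea would be needed already for cographic matroids.

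\end{document}
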